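\documentclass[oneside, 12pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ideala}{\mathfrak{a}}
\newcommand{\idealb}{\mathfrak{b}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\red}{{\operatorname{red}}}
\newcommand{\prc}{{\operatorname{prc}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Reduced completions]{Reduced completions of $p$-radical intermediate rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a local noetherian ring whose completion is a domain, and let
$A\subset\hat{R}$ be a finite purely inseparable $R$-subalgebra.
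Schr\"oer proved that $\hat{R}\ra(\hat{A})_\red$ is bijective.
We deduce this in a few lines from the definition of the completion,
without tensor products, flatness or dimension theory.
The method also covers purely inseparable subalgebras that are noetherian
or of bounded height. An example shows that it cannot cover all of them.
\end{abstract}

\maketitle
\tableofcontents

%===========================================================
\section*{Introduction}

A local noetherian domain may acquire nilpotent elements under completion.
In dimension one this happens precisely if its normalization is not finite,
and examples go back to Akizuki \cite{Akizuki} and Schmidt \cite{Schmidt}.
In characteristic $p>0$ there is a classical recipe, used by Nagata in the appendix of \cite{Nagata}:
adjoin to a discrete valuation ring $R$ an element $b\in\hat{R}\smallsetminus R$ with $b^p\in R$.
The completion of $R[b]$ is then $\hat{R}[T]/(T-b)^p$.
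Bennett \cite{Bennett} used purely inseparable rings between a discrete valuation ring and its completion
to study non-excellent curve singularities.
Olberding \cite{Olberding} constructed subrings of local domains $S$ of arbitrary dimension
whose completions are split square-zero extensions of $\hat{S}$.

Schr\"oer \cite{Schroeer} gave the recipe a general framework.
Let $R$ be a local noetherian ring for which $\hat{R}$ is a domain,
and let $p\geq 1$ be the characteristic exponent of $\Frac(R)$.
The \emph{$p$-radical closure} $R^\prc$ consists of all $b\in\hat{R}$ with $b^q\in R$ for some power $q$ of $p$.
His main theorem (\cite{Schroeer}, Theorem 3.2) states that the canonical map
$$
\hat{R}\lra(\hat{A})_\red
$$
is bijective for every finite $R$-subalgebra $A\subset R^\prc$.
For surjectivity, he uses the identification $\hat{A}=A\otimes_R\hat{R}$,
rewrites this ring as $(A\otimes_RA)\otimes_A\hat{R}$, and proves a lemma computing $(A\otimes_RA)_\red$.
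For injectivity, he uses the invariance of Krull dimension under integral extensions and under completion.
We know of no other proof in the literature.

Here we give a proof that needs none of these steps.
The inclusion $A\subset\hat{R}$ induces a retraction $r:\hat{A}\ra\hat{R}$, which settles injectivity.
For surjectivity, choose $q$ so that all $q$-th powers from $A$ lie in $R$.
If a sequence in $A$ tends to zero in $\hat{R}$, then its $q$-th powers tend to zero in $R$, and hence in $A$.
So $x^q=0$ for every $x\in\Ker(r)$, and the theorem follows.

The retraction itself is not new. It occurs in the proof of \cite{Schroeer}, Proposition 3.9,
after the main theorem has been established.
One could also shorten Schr\"oer's argument by observing that the kernel of the multiplication map
$A\otimes_R\hat{R}\ra\hat{R}$ is generated by the nilpotent elements $a\otimes 1-1\otimes a$.
That shortcut still depends on the theorem $\hat{A}=A\otimes_R\hat{R}$,
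hence on the exactness of completion for finite modules and on a comparison of the two adic topologies on $A$.
Our argument never computes $\hat{A}$, and for this reason it applies to non-finite algebras as well.

Section \ref{completions} fixes notation and constructs the retraction,
and Section \ref{finite} finishes the proof of the main theorem.
The remaining two sections are complements.
In Section \ref{noetherian} we extend the theorem to all noetherian intermediate rings,
and obtain Schr\"oer's other two theorems on intermediate rings as corollaries.
Section \ref{dvr} exhibits an intermediate ring over a discrete valuation ring for which the conclusion fails.

%===========================================================
\section{Completions and the retraction}
\label{completions}

Let $R$, $p$ and $R^\prc$ be as in the introduction.
An \emph{intermediate ring} is a ring $A$ with $R\subset A\subset R^\prc$.
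The letter $q$ always denotes a power of $p$, so $x\mapsto x^q$ is a ring endomorphism of every $R$-algebra.
This includes characteristic zero, where $p=q=1$.

For a local ring $A$, we write the elements of $\hat{A}=\varprojlim A/\maxid_A^n$
as sequences $x=(x_n)_{n\geq 1}$ with components $x_n\in A/\maxid_A^n$,
and denote the canonical map by $j:A\ra\hat{A}$.
Let $\ideala_n\subset\hat{R}$ be the ideal of elements whose $n$-th component vanishes. By definition,
$$
\hat{R}/\ideala_n=R/\maxid_R^n,\qquad R\cap\ideala_n=\maxid_R^n,\qquad \ideala_1^n\subset\ideala_n.
$$
For the last relation, note that the $n$-th component of an element of $\ideala_1$ lies in $\maxid_R/\maxid_R^n$.

\begin{proposition}
\label{retraction}
Every intermediate ring $A$ is local, with $\maxid_A=A\cap\ideala_1$.
The inclusions $R\subset A\subset\hat{R}$ induce homomorphisms
$$
\hat{R}\stackrel{i}{\lra}\hat{A}\stackrel{r}{\lra}\hat{R}
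$$
such that $r\circ i=\id$, and $r\circ j$ is the inclusion $A\subset\hat{R}$.
\end{proposition}

\begin{proof}
If $a\in A$ lies outside the maximal ideal $\ideala_1$, then some power of $a$ lies in $R\smallsetminus\maxid_R$,
so $a$ is a unit of $A$. This gives the first assertion.
Thus $\maxid_R^n\subset\maxid_A^n\subset\ideala_n$, and we obtain homomorphisms
$$
R/\maxid_R^n\lra A/\maxid_A^n\lra\hat{R}/\ideala_n=R/\maxid_R^n
$$
whose composite is the identity. Now pass to the inverse limit.
\end{proof}

%===========================================================
\section{Finite intermediate rings}
\label{finite}

An intermediate ring $A$ has \emph{bounded height} if there is a single $q$ with $a^q\in R$ for all $a\in A$.
This holds if $A$ is finite over $R$: choose $q$ for a finite set of generators,
and note that the elements $a\in A$ with $a^q\in R$ form an $R$-subalgebra.
The following therefore contains \cite{Schroeer}, Theorem 3.2.

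\begin{theorem}
\label{main}
Let $A$ be an intermediate ring that is finite over $R$, or more generally of bounded height.
Then the canonical map $\hat{R}\ra(\hat{A})_\red$ is bijective.
\end{theorem}

\begin{proof}
Choose $q$ as above, and let $x\in\Ker(r)$.
Given $n\geq 1$, represent the component $x_n$ by some $a\in A$.
Since $r(x)=0$, we have $a\in\ideala_n$, and therefore
$$
a^q\in R\cap\ideala_n=\maxid_R^n\subset\maxid_A^n.
$$
Thus $x_n^q=0$ for all $n$, that is, $x^q=0$.
Conversely, $r$ kills every nilpotent element, because $\hat{R}$ is reduced.
So the surjection $r$ induces an isomorphism $(\hat{A})_\red\ra\hat{R}$.
As $r\circ i=\id$, the canonical map is its inverse.
\end{proof}

The noetherian hypothesis has served only to regard $R$ as a subring of $\hat{R}$,
which the statement already presupposes. Moreover, it suffices that $\hat{R}$ is reduced.

%===========================================================
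\section{Noetherian intermediate rings}
\label{noetherian}

From now on we use the following standard facts (\cite{Matsumura}, Theorems 8.11, 8.12, 8.14 and 7.5).
For a local noetherian ring $S$, the completion $\hat{S}$ is noetherian and faithfully flat over $S$,
and $\hat{S}\ra S/\maxid_S^n$ has kernel $\maxid_S^n\hat{S}$. In particular, $\ideala_n=\maxid_R^n\hat{R}$.
If $S\subset S'$ is a faithfully flat ring extension, then $S\cap\idealb S'=\idealb$ for each ideal $\idealb\subset S$.

An element $b$ of an intermediate ring $B$ also belongs to $\hat{R}$, so it has two images in $\hat{B}$.
Their difference
$$
\delta(b)=j(b)-i(b)
$$
is nilpotent. Indeed, $i$ and $j$ agree on $R$, so $b^q\in R$ implies $\delta(b)^q=\delta(b^q)=0$.
These elements take the place of the differences $c\otimes 1-1\otimes c$ in \cite{Schroeer}, Lemma 3.11.

\begin{theorem}
\label{noetherian case}
For every noetherian intermediate ring $B$, the canonical map $\hat{R}\ra(\hat{B})_\red$ is bijective.
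\end{theorem}

\begin{proof}
Since $\hat{B}$ is noetherian, there is an $s\geq 1$ with $y^s=0$ for all nilpotent $y\in\hat{B}$.
Let $x\in\Ker(r)$, and represent $x_n$ by some $b\in B$.
Then $b\in\ideala_n$, so $i(b)_n=0$, and $x_n=\delta(b)_n$.
Hence $x_n^s=0$ for all $n$, and $x$ is nilpotent.
We conclude as for Theorem \ref{main}.
\end{proof}

Schr\"oer's second main result (\cite{Schroeer}, Theorem 3.7) is the case in which $\hat{B}$ is reduced.

\begin{corollary}
\label{reduced case}
Let $B$ be a noetherian intermediate ring whose generic formal fiber $\hat{B}\otimes_B\Frac(B)$ is reduced. Then:
\begin{enumerate}[\rm (i)]
\item The map $\hat{R}\ra\hat{B}$ is bijective.
\item The extensions $R\subset B$ and $B\subset\hat{R}$ are faithfully flat.
\item We have $\maxid_RB=\maxid_B$ and $R/\maxid_R=B/\maxid_B$.
\item If $B$ is finite over $R$, then $B=R$.
\end{enumerate}
\end{corollary}

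\begin{proof}
By flatness, $\hat{B}$ embeds into $\hat{B}\otimes_B\Frac(B)$, so it is reduced,
and Theorem \ref{noetherian case} gives (i).
Hence $r$ is bijective, and the inclusion $r\circ j:B\ra\hat{R}$ is faithfully flat.
A complex $M$ of $R$-modules is exact if and only if $M\otimes_R\hat{R}=(M\otimes_RB)\otimes_B\hat{R}$ is exact,
hence if and only if $M\otimes_RB$ is exact. This proves (ii).

Next, $\maxid_RB=B\cap\maxid_R\hat{R}=\maxid_B$, and the field $B/\maxid_B$ lies between
$R/\maxid_R$ and $\hat{R}/\ideala_1=R/\maxid_R$. This is (iii).
It implies $B=R+\maxid_RB$, so (iv) follows from Nakayama's Lemma.
\end{proof}

By (iv), every finite intermediate ring other than $R$ has a non-reduced generic formal fiber.
This is the source of the examples in \cite{Schroeer} that admit no resolution of singularities.

\begin{corollary}
\label{unions}
Let $B=\bigcup B_\lambda$ be a filtered union of noetherian intermediate rings with reduced generic formal fibers.
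Then $B$ is noetherian with reduced generic formal fiber, and thus satisfies {\rm (i)--(iv)}.
\end{corollary}

\begin{proof}
Let $\idealb\subset B$ be an ideal, and $b\in B\cap\idealb\hat{R}$.
Then $b\in(b_1,\ldots,b_m)\hat{R}$ for certain $b_k\in\idealb$, and some $B_\lambda$ contains $b,b_1,\ldots,b_m$.
Since $B_\lambda\subset\hat{R}$ is faithfully flat, $b\in(b_1,\ldots,b_m)B_\lambda\subset\idealb$.
Thus $B\cap\idealb\hat{R}=\idealb$, and $B$ inherits the ascending chain condition from $\hat{R}$.
Taking $\idealb=\maxid_R^nB$ gives $B\cap\ideala_n\subset\maxid_B^n$, so $r:\hat{B}\ra\hat{R}$ is injective.
Hence $\hat{B}$ and its localization $\hat{B}\otimes_B\Frac(B)$ are reduced.
\end{proof}

Theorem 3.10 of \cite{Schroeer} is the case where $B=R^\prc$ and the $B_\lambda$ are normalizations of finite intermediate rings.
The assumption made there that all formal fibers of $R$ are reduced is thus not needed.
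Proving the noetherian property by contracting ideals is a standard device, compare Heitmann \cite{Heitmann}, Proposition 1.
One could also appeal to Ogoma's theorem on direct limits \cite{Ogoma}.

%===========================================================
\section{Discrete valuation rings}
\label{dvr}

Finally, we show that Theorems \ref{main} and \ref{noetherian case} need some hypothesis on the intermediate ring.
We use the classical method of restricting the $t$-adic valuation to a subfield of a field of Laurent series,
compare \cite{Schmidt} and \cite{DattaSmith}.
As $t\FF_p[[t]]$ is uncountable, it contains elements $b_1,b_2,\ldots$ that are algebraically independent over $\FF_p(t)$. Put
$$
F=\FF_p(t,b_1^p,b_2^{p^2},b_3^{p^3},\ldots),\qquad R=F\cap\FF_p[[t]],\qquad B=R[b_1,b_2,\ldots].
$$
Then $R$ is a discrete valuation ring with uniformizer $t$ and residue field $\FF_p$.
So $\hat{R}=\FF_p[[t]]$, and $B$ is an intermediate ring.

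\begin{proposition}
\label{example}
For this ring $B$, the map $\hat{R}\ra(\hat{B})_\red$ is not surjective, and $(\hat{B})_\red$ is not noetherian.
\end{proposition}

\begin{proof}
The monomials $\prod b_\nu^{m_\nu}$ with $0\leq m_\nu<p^\nu$ are linearly independent over $F$.
Hence $B$ is the quotient of $R[T_1,T_2,\ldots]$ by the relations $T_\nu^{p^\nu}=b_\nu^{p^\nu}$.
For each $\nu\geq 1$ we thus get a homomorphism of $R$-algebras
$$
\varphi_\nu:B\lra\hat{R}[\epsilon]/(\epsilon^{p^\nu}),\qquad
b_\nu\longmapsto b_\nu+\epsilon,\qquad b_\mu\longmapsto b_\mu\quad(\mu\neq\nu).
$$
It is local, because modulo $\epsilon$ it is the inclusion $B\subset\hat{R}$.
Its target is complete, so it extends continuously to $\hat{B}$, endowed with the inverse limit topology.
By continuity, $\varphi_\nu\circ i$ is the inclusion of $\hat{R}$.
So $\varphi_\nu$ sends $\delta(b_\nu)$ to $\epsilon$, and the other $\delta(b_\mu)$ to zero.
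Now consider the convergent series
$$
x=\sum_{\nu\geq 1}t^\nu\delta(b_\nu)\in\hat{B}.
$$
Since $\varphi_\nu(x)=t^\nu\epsilon$, we have $x^{p^\nu-1}\neq 0$ for all $\nu$.
The class of $x$ in the local ring $(\hat{B})_\red$ is therefore non-zero.
It is divisible by every power of the non-unit $t$, because the partial sums are nilpotent.
By Krull's Intersection Theorem, $(\hat{B})_\red$ is not noetherian.
In particular, it is not a quotient of $\hat{R}$.
\end{proof}

Consequently the first assertion of \cite{Schroeer}, Corollary 3.6,
that $(\hat{B})_\red$ is noetherian for an arbitrary intermediate ring, requires an additional hypothesis.
The difficulty is that the nilradical of $\hat{B}$ need not be closed.
By Theorem \ref{main}, bounded height is such a hypothesis.

%===========================================================
\end{document}
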